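\documentclass[a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate]{label=\emph{(\roman*)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\parindent=0pt
\parskip=3pt

\title[Observability for finite-difference Schr\"odinger equations]
{Uniform observability for finite-difference Schr\"odinger equations from arbitrary sets}
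\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the finite-difference Schr\"odinger equation with a bounded potential, on a torus or a cube of dimension $d\ge2$, is observable from every set of positive measure, in every time and uniformly in the mesh size $h$. The estimate holds at all energies $E/h^2$ with $E$ in a compact set disjoint from $[4,4d-4]$, and this interval cannot be reduced. For the free equation, we also determine all the continuous weights for which no filtering is needed. In the plane, they are the weights that vanish identically on no diagonal.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Main results}
Let $d\ge2$ and $h=2\pi/N$ with $N\ge 3$ an integer. On the grid $\T^d_h=(h\Z/2\pi\Z)^d$, we study
\begin{equation}\label{eq:S}
i\partial_tu=H_hu,\qquad H_h=-\Delta_h+V_h,\qquad u(0)=u_0,
\end{equation}
where $V_h$ is real and $\Delta_h$ is the standard $(2d+1)$-point Laplacian. Thus
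\[
-\Delta_he^{in\cdot x}=h^{-2}p(hn)e^{in\cdot x},\qquad p(\xi)=\sum_{j=1}^d(2-2\cos\xi_j)\in[0,4d].
\]
Given weights $a_h\ge0$, we ask whether
\begin{equation}\label{eq:obs}
\|u_0\|_h^2\le C\int_0^T\big(a_hu(t),u(t)\big)_h\dd t
\end{equation}
holds with $C$ independent of $h$. This is the estimate that keeps the controls computed from the scheme bounded as $h\to0$.

The continuous equation on $\T^d$ is observable from every nonempty open set. The discrete one is not, because of an example of Kavian reported in \cite{Zu2}. For even $N$ and $x=(x_1,x_2,x')$, the function
\begin{equation}\label{eq:Kavian}
(-1)^{x_1/h}\,\mathbf 1_{\{x_1+x_2=0\}}\,e^{in'\cdot x'}
\end{equation}
is an eigenfunction of $-h^2\Delta_h$ with eigenvalue $4+\sum_{j\ge3}(2-2\cos hn_j)$. These eigenvalues fill $[4,4d-4]$ as $h\to0$. Some modes must therefore be filtered out, and the problem is to find which ones.

\begin{definition}
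A family of real grid functions $(g_h)$ \emph{discretizes} $g\in L^\infty(\T^d)$ if it is uniformly bounded and the step function equal to $g_h(x)$ on each cell $x+[0,h)^d$ converges to $g$ in $L^1(\T^d)$.
\end{definition}

Cell averages of a bounded function and point values of a continuous function are examples. Our first result says that the energies of \eqref{eq:Kavian} are the only ones to be removed.

\begin{theorem}\label{thm:1}
Let $(V_h)$ and $(a_h)$ discretize $V,a\in L^\infty(\T^d)$, with $a_h\ge0$ and $\int a>0$. Let $K\subset\R$ be compact and disjoint from $[4,4d-4]$. For every $T>0$ there are $C,h_0>0$ such that \eqref{eq:obs} holds for all $h\le h_0$ and all $u_0\in\Ran\mathbf 1_K(h^2H_h)$.
\end{theorem}

\begin{remark}
By \eqref{eq:Kavian}, the conclusion fails for every $T$ if $K$ contains $4$, or a neighborhood of any point of $[4,4d-4]$. It suffices to take $V_h=0$ and a weight supported away from $\{x_1+x_2=0\}$. In the plane, only the energy $4/h^2$ is excluded, so the filter may discard an arbitrarily small proportion of the modes.
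\end{remark}

We next ask for which weights the filter can be dropped. Put
\[
Q_\xi(v)=\sum_{j=1}^dv_j^2\cos\xi_j ,
\]
which is half the Hessian of $p$. A \emph{lattice} is a subgroup $\Lambda$ with $\Lambda=\Z^d\cap\operatorname{span}_\R\Lambda$. Its annihilator $\Lambda^\perp=\{x:e^{in\cdot x}=1\ \text{for all }n\in\Lambda\}$ is a subtorus of $\T^d$.

\begin{definition}
A lattice $\Lambda$ is \emph{flat} if there is $\xi$ such that $\nabla p(\xi)\cdot n=Q_\xi(n)=0$ for all $n\in\Lambda$.
\end{definition}

\begin{theorem}\label{thm:2}
Let $V_h=0$, and let $a_h$ be the restriction of a continuous function $a\ge0$. The following are equivalent.
\begin{enumerate}
\item For every $T>0$, \eqref{eq:obs} holds uniformly for small $h$ and all $u_0$.
\item The same is true for some $T>0$.
\item For every flat lattice $\Lambda$, the function $a$ vanishes identically on no translate of $\Lambda^\perp$.
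\end{enumerate}
When $d=2$, condition \emph{(iii)} means that $a$ vanishes identically on no diagonal $\{x_1\pm x_2=c\}$.
\end{theorem}

Theorem~\ref{thm:1} has the following consequences for control and stabilization.

\begin{corollary}\label{cor}
Under the assumptions of Theorem~\ref{thm:1}, the following hold for small $h$, with constants independent of $h$.
\begin{enumerate}
\item For all $u_0,u_1$ there is $w$ with $\int_0^T\|w\|_h^2\dd t\le C(\|u_0\|_h^2+\|u_1\|_h^2)$ such that the solution of $i\partial_tu=H_hu+a_h^{1/2}w$, $u(0)=u_0$, satisfies $\mathbf 1_K(h^2H_h)(u(T)-u_1)=0$.
\item Every solution of $i\partial_tu=H_hu-i(a_h-h^2\Delta_h)u$ satisfies $\|u(t)\|_h\le Ce^{-t/C}\|u(0)\|_h$ for $t\ge0$.
\end{enumerate}
\end{corollary}

\begin{remark}
For the Dirichlet problem in $(0,\pi)^d$, take $N$ even, and extend $u$ by odd reflections and $V_h,a_h$ by even reflections. Theorem~\ref{thm:1} then applies, and so does the sufficient condition of Theorem~\ref{thm:2}. Our constants come from compactness and are not explicit. Theorem~\ref{thm:2} does not cover potentials or rough weights.
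\end{remark}

\subsection{Previous results}
For the continuous equation on tori, observability from an arbitrary open set goes back to Jaffard \cite{Ja} and Komornik \cite{Ko}. Potentials were treated in \cite{AM,BBZ}, and measurable sets in dimension two in \cite{BZ}. In higher dimension, Burq and Zhu \cite{BZhu} related the rough problem to an integrability property of free waves. Such properties now follow from decoupling without loss \cite{LD}.

The discrete problem, and the role of filtering in it, are discussed in Zuazua's surveys \cite{Zu1,Zu2}; see \cite{LZ} for one space dimension. Ramdani, Takahashi and Tucsnak \cite{RTT} proved uniform stabilization of a finite-difference plate in a square by adding a numerical viscosity. Ervedoza \cite{Er} and Miller \cite{Mi} showed that observability passes to Galerkin approximations below energies $h^{-\sigma}$, for certain $\sigma<2$. A direct comparison with the continuous equation cannot reach the scale $h^{-2}$: the error on the eigenvalue $|n|^2$ has size $h^2|n|^4$, which is large once the energy is much larger than $h^{-1}$.

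The closest result is that of Anantharaman, Fermanian-Kammerer and Maci\`a \cite{AFM}. They study observability from open sets for semiclassical Fourier multipliers on the continuous torus, in regions where the Hessian of the symbol is definite. For our symbol, this holds on a whole energy surface only if $p<2$ or $p>4d-2$. To our knowledge, the sharp range for \eqref{eq:S} was not known, even for an open subset of the square and $V=0$, and neither was a characterization of the weights that need no filter.

\subsection{Comments on the proof}
We regard the observability Gramian as a matrix in the Fourier basis. If the coefficients are trigonometric polynomials, this matrix is close to a band matrix, uniformly in $h$. An almost null vector can then be localized around one frequency, at all scales simultaneously. This nested localization is an idea of Lindner and Seidel \cite{LS} from the theory of limit operators.

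After centering at that frequency, the Gramian converges to the Gramian of a continuous equation whose coefficients are averaged over a subtorus $\Lambda^\perp$. Such averaged equations also appear in \cite{AM,AFM}. Here $\Lambda$ is tangent to an energy surface of $p$, so only the convexity of that surface matters, and it holds outside $[4,4d-4]$. The limit equations are handled by induction on the rank of $\Lambda$. For Theorem~\ref{thm:1}, each step ends with the compactness-uniqueness argument of \cite{BLR}. For Theorem~\ref{thm:2}, the limit equations may be degenerate. We show instead that invisible solutions are band-limited along a linear foliation, and we apply the Logvinenko--Sereda theorem on its leaves.

Rough coefficients are reduced to polynomial ones by an $L^q$ bound, as in \cite{BBZ,BZ}. For $d=2$, this bound follows from Zygmund's argument \cite{Zy}. For $d\ge3$, we quote it from the recent preprint \cite{LD}. That reference is not needed if $V_h$ and $a_h$ are point values of continuous functions, which covers open observation sets and continuous potentials in every dimension.

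Section~\ref{S:not} fixes the notation. Section~\ref{S:reg} contains the convexity lemma and the regularization, and Section~\ref{S:lim} constructs the limit equations. The two theorems are proved in Sections~\ref{S:1} and~\ref{S:2}, and the $L^q$ bound in Appendix~\ref{App}.

\section{Notation and conventions}\label{S:not}
Both $\T^d=(\R/2\pi\Z)^d$ and $\T_h^d$ carry their Haar probability measure. We write $\|\cdot\|_{h,q}$ for the $L^q$ norm on the grid, and $\|\cdot\|_h=\|\cdot\|_{h,2}$. Operators are identified with their matrices in the basis $e^{in\cdot x}$, indexed by $\Z^d$ or by $\Z_N^d=(\Z/N\Z)^d$. A matrix has \emph{bandwidth} $\rho$ if its entries vanish for $|n-n'|_\infty>\rho$. The \emph{spectrum} of a function is the support of its Fourier coefficients. We put $D=-i\nabla$ and $\Pi_K=\mathbf 1_K(-h^2\Delta_h)$, and we denote by $Q(\cdot,\cdot)$ the polar form of a quadratic form $Q$.

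For a lattice $\Lambda$, let $L^2_\Lambda\subset L^2(\T^d)$ consist of the functions with spectrum in $\Lambda$. Let $g_\Lambda$ be the average of $g$ over the translates by $\Lambda^\perp$, which is also its orthogonal projection on $L^2_\Lambda$. For $f\in L^2_\Lambda$ we have $\int a|f|^2=\int a_\Lambda|f|^2$.

Let $V^\nu$ and $a^\nu$ be the Fej\'er means of $V$ and $a$. They are bounded by $\|V\|_\infty$ and $\|a\|_\infty$. They converge in every $L^q$ with $q<\infty$, and uniformly when $V$ and $a$ are continuous. For $\tau>0$, we set
\begin{gather*}
\G_\tau(H,b)=\int_0^\tau e^{itH}be^{-itH}\dd t,\\
\G_{h,\tau}=\G_\tau(H_h,a_h),\qquad \G^\nu_{h,\tau}=\G_\tau(-\Delta_h+V^\nu,a^\nu).
\end{gather*}

Let $\lambda$ be a real function on $\Z^d$ or $\Z^d_N$, and let $W,b$ be real trigonometric polynomials. Expanding both propagators in Dyson series gives
\begin{equation}\label{eq:Dyson}
\G_\tau(\lambda(D)+W,b)=\sum_{J\ge0}\G^{(J)},\qquad
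\|\G^{(J)}\|\le\tau\|b\|_\infty\frac{(2\tau\|W\|_\infty)^J}{J!}.
\end{equation}
The entry $(n,n')$ of $\G^{(J)}$ is a finite linear combination, with coefficients independent of $\lambda$, of terms
\begin{equation}\label{eq:path}
\prod_{l=0}^J\widehat g_l(n_l-n_{l+1})\int_\Sigma\exp\Big(i\sum_{l=0}^Js_l\big(\lambda(n_l)-\lambda(n_{l+1})\big)\Big)\dd s .
\end{equation}
Here $n_0=n$, $n_{J+1}=n'$, one of the $g_l$ is $b$ and the others are $W$, and $\Sigma\subset[0,\tau]^{J+1}$ is a polytope. Truncating the series gives the following property.

\textbf{(B)} For each $\varepsilon>0$, the operator $\G_\tau(\lambda(D)+W,b)$ is within $\varepsilon$ of a self-adjoint matrix whose bandwidth is bounded independently of $\lambda$ and $N$.

\section{Convexity and regularization}\label{S:reg}
\subsection{Convexity of the energy surfaces}
The following elementary fact is the source of the thresholds.

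\begin{lemma}\label{le:convex}
Let $v\ne0$ and $\nabla p(\xi)\cdot v=0$. Then $Q_\xi(v)>0$ if $p(\xi)<4$, and $Q_\xi(v)<0$ if $p(\xi)>4d-4$.
\end{lemma}
\begin{proof}
Adding $\pi$ to each coordinate of $\xi$ changes $p$ into $4d-p$, so we may assume that $p(\xi)<4$. With $c_j=\cos\xi_j$, this reads $\sum(1-c_j)<2$. If all the $c_j$ are positive, there is nothing to prove. Otherwise, say $c_1\le0$. Then
\[
\sum_{j\ge2}(1-c_j)<1-|c_1|,
\]
so that $|c_1|<c_j$ for $j\ge2$. Put $S=\sum_{j\ge2}c_jv_j^2$. Since $\sum v_j\sin\xi_j=0$, the Cauchy--Schwarz inequality gives
\[
(1-c_1^2)v_1^2\le S\sum_{j\ge2}\frac{1-c_j^2}{c_j}.
\]
In particular $S>0$, for otherwise $v=0$. Moreover,
\[
|c_1|\sum_{j\ge2}\frac{1-c_j^2}{c_j}\le(1+|c_1|)\sum_{j\ge2}(1-c_j)<1-c_1^2 .
\]
Hence $|c_1|v_1^2<S$, that is, $Q_\xi(v)>0$.
\end{proof}

\subsection{Regularization of the coefficients}
The next bound is proved in Appendix~\ref{App}.

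\begin{lemma}\label{le:Lq}
Let $K$ be compact and disjoint from $[4,4d-4]$. There are $q>2$ and $C$ such that $\|f\|_{h,q}\le C\|f\|_h$ for all small $h$, all $j\in\Z$, and all $f$ with spectrum in
\[
S_j=\{n\in\Z_N^d:\ p(hn)\in K,\ j\le h^{-2}p(hn)<j+1\}.
\]
\end{lemma}

\begin{proposition}\label{pr:reg}
Assume one of the following.
\begin{enumerate}
\item $K$ is compact and disjoint from $[4,4d-4]$.
\item $K$ is any compact set, and $V_h,a_h$ are restrictions of continuous functions $V,a$.
\end{enumerate}
Then, for every $\tau>0$,
\[
\lim_{\nu\to\infty}\ \limsup_{h\to0}\ \big\|\Pi_K(\G_{h,\tau}-\G^\nu_{h,\tau})\Pi_K\big\|=0 .
\]
\end{proposition}
\begin{proof}
Let $f\in\Ran\Pi_K$ be a unit vector and $u(t)=e^{-it(-\Delta_h+V^\nu)}f$. By Duhamel's formula,
\begin{equation}\label{eq:diff}
\big|\big((\G_{h,\tau}-\G^\nu_{h,\tau})f,f\big)_h\big|
\le C\int_0^\tau\big(\|(V_h-V^\nu)u\|_h+\|(a_h-a^\nu)u\|_h\big)\dd t .
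\end{equation}
This settles case (ii). In case (i), choose a compact neighborhood $K'$ of $K$ that is still disjoint from $[4,4d-4]$. Let $q$ be given by Lemma~\ref{le:Lq} for $K'$, and put $q^*=2q/(q-2)$.

\textbf{Step 1.} The free flow. We claim that, for every grid function $g$,
\begin{equation}\label{eq:free}
\int_0^\tau\|g\,e^{it\Delta_h}F\|_h^2\dd t\le C\|g\|_{h,q^*}^2\|F\|_h^2,\qquad F\in\Ran\Pi_{K'}.
\end{equation}
Write $F=\sum F_j$ according to the windows of Lemma~\ref{le:Lq}. Take an integrable $\psi\ge\mathbf 1_{[0,\tau]}$ with $\supp\widehat\psi\subset[-1,1]$. At each grid point, $e^{it\Delta_h}F_j$ and $e^{it\Delta_h}F_{j'}$ are orthogonal in $L^2(\psi\dd t)$ when $|j-j'|>2$. The left side of \eqref{eq:free} is therefore at most
\[
5\sum_j\int\psi(t)\,\|g\|^2_{h,q^*}\|e^{it\Delta_h}F_j\|_{h,q}^2\dd t,
\]
and Lemma~\ref{le:Lq} proves the claim.

\textbf{Step 2.} The perturbed flow. Fix $\nu$. A truncated Dyson series for $u$ moves frequencies by a bounded amount, and so changes $p(hn)$ by $O(h)$. It follows that
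\[
\sup_{0\le t\le\tau}\|(1-\Pi_{K'})V^\nu u(t)\|_h\to0\quad\text{as }h\to0,
\]
uniformly in $f$. We insert this and \eqref{eq:free} in
\[
u(t)=e^{it\Delta_h}f-i\int_0^te^{i(t-s)\Delta_h}V^\nu u(s)\dd s .
\]
Minkowski's inequality gives
\[
\Big(\int_0^\tau\|gu\|_h^2\dd t\Big)^{1/2}\le C(1+\tau\|V\|_\infty)\|g\|_{h,q^*}+o(1)\|g\|_{h,\infty},
\]
with $C$ independent of $\nu$. As $h\to0$, we have $\|V_h-V^\nu\|_{h,q^*}\to\|V-V^\nu\|_{L^{q^*}}$, and likewise for $a$. These limits tend to zero as $\nu\to\infty$, and we conclude by \eqref{eq:diff}.
\end{proof}

\section{Limit equations}\label{S:lim}
\subsection{Models and localization}
A \emph{model} is a triple $\m=(\Lambda,Q,\ell)$, where $\Lambda$ is a lattice, and $Q$ and $\ell$ are a real quadratic form and a real linear form on $\R^d$. On $L^2(\T^d)$, we define
\[
H_\m=Q(D)+\ell(D)+V_\Lambda,\qquad \G_{\m,\tau}=\G_\tau(H_\m,a_\Lambda).
\]
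Both operators are block diagonal with respect to the cosets of $\Lambda$. The Gramian depends on $\ell$ only through its restriction to $\Lambda$.

Define $\G^\nu_{\m,\tau}$ in the same way from $V^\nu$ and $a^\nu$. The multiplication operators $(V^\nu)_\Lambda$ and $(a^\nu)_\Lambda$ are uniformly bounded and converge strongly. Hence $\G^\nu_{\m,\tau}\to\G_{\m,\tau}$ strongly. We call $\m$ \emph{regular} if this convergence holds in norm for every $\tau$. If $V$ and $a$ are continuous, every model is regular. We call $\m$ \emph{observable in time $\tau$} if $\G_{\m,\tau}\ge c$ for some $c>0$.

\begin{lemma}\label{le:limit}
Suppose that $\lambda_k(n)=c_k+\ell_k(n)+Q(n)+o(1)$ for each $n\in\Z^d$, where the $c_k$ are constants and the $\ell_k$ are linear forms. Along a subsequence, there are a lattice $\Lambda_*$ and a linear form $\ell$ such that
\[
\ell_k(n)\to\ell(n)\ \ \text{for }n\in\Lambda_*,\qquad |\ell_k(n)|\to\infty\ \ \text{for }n\in\Z^d\setminus\Lambda_* .
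\]
For all $\tau$ and all real trigonometric polynomials $W,b$, we then have, entrywise,
\[
\G_\tau(\lambda_k(D)+W,b)\to\G_\tau\big(Q(D)+\ell(D)+W_{\Lambda_*},b_{\Lambda_*}\big).
\]
The same holds if $\lambda_k$ is $N_k$-periodic, the operators are indexed by $\Z_{N_k}^d$, and $N_k\to\infty$.
\end{lemma}
\begin{proof}
Extract so that $\ell_k(n)$ converges in $[-\infty,\infty]$ for every $n$. The points with a finite limit form a lattice $\Lambda_*$. By \eqref{eq:Dyson}, it suffices to pass to the limit in \eqref{eq:path}. If some $n_l-n_{l+1}$ is not in $\Lambda_*$, the integral tends to zero by the Riemann--Lebesgue lemma. Otherwise all its phases converge to those given by $Q+\ell$. For fixed $J$, $n$ and $n'$, the paths stay in a bounded set, so periodicity plays no role when $k$ is large.
\end{proof}

The next lemma adapts the argument of \cite{LS}.

\begin{lemma}\label{le:loc}
Let $A_k\ge0$ be uniformly bounded operators on $\ell^2(X_k)$, where $X_k\subset\Z^d$, or $X_k\subset\Z^d_{N_k}$ with $N_k\to\infty$. Assume that for every $\varepsilon>0$ there is $\rho$ such that, for all large $k$, $A_k$ is within $\varepsilon$ of a self-adjoint matrix of bandwidth $\rho$. Let $f_k$ be unit vectors.

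Then there are points $m_k\in\supp f_k$ and radii $R_j$ with the following property. For every $j\ge1$ and all large $k$, some unit vector $g_{k,j}$ supported in $\supp f_k\cap\{|n-m_k|_\infty\le R_j\}$ satisfies
\[
(A_kg_{k,j},g_{k,j})\le(A_kf_k,f_k)+2^{-j}.
\]
\end{lemma}
\begin{proof}
\textbf{Step 1.} One scale. Let $B$ be self-adjoint of bandwidth $\rho$, and let $f$ be a unit vector. Sum over all cubes $\mathcal C$ with $R$ points on each side, assuming $N_k\ge2R$ in the periodic case. We find
\[
R^{-d}\sum_{\mathcal C}\|\mathbf 1_{\mathcal C}f\|^2=1,\qquad
R^{-d}\sum_{\mathcal C}(B\mathbf 1_{\mathcal C}f,\mathbf 1_{\mathcal C}f)=(B'f,f),
\]
where $B'(n,n')=B(n,n')\prod_l(1-|n_l-n'_l|/R)_+$. Schur's test gives
\[
\|B-B'\|\le(2\rho+1)^d\,\frac{d\rho}{R}\,\|B\|,
\]
and some nonzero $\mathbf 1_{\mathcal C}f$ has Rayleigh quotient at most $(B'f,f)$.

Thus there are $R_j$ and an increasing sequence $k_j\to\infty$ with the following property. For $k\ge k_j$, any nonzero vector can be restricted to a cube of side $R_j$ while increasing its Rayleigh quotient for $A_k$ by at most $2^{-j-1}$.

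\textbf{Step 2.} Nesting. Given $k\ge k_1$, let $J$ be the largest index with $k_J\le k$. Starting from $f_k$, apply Step 1 successively with $j=J,J-1,\dots,1$, and call the normalized results $g_{k,j}$. Their supports are nested, and the total increase down to $g_{k,j}$ is at most $2^{-j}$. Any $m_k\in\supp g_{k,1}$ has the required property.
\end{proof}

\subsection{Reduction to the models}
We first pass from the grid to a model.

\begin{proposition}\label{pr:grid}
Assume \emph{(i)} or \emph{(ii)} of Proposition~\ref{pr:reg}. Suppose that $h_k\to0$ and that unit vectors $f_k\in\Ran\Pi_K$ satisfy $(\G_{h_k,T}f_k,f_k)_{h_k}\to0$. Then there are $\xi\in p^{-1}(K)$ and a regular model $(\Lambda,Q_\xi,\ell)$, with $\Lambda$ orthogonal to $\nabla p(\xi)$, which is not observable in time $T$.
\end{proposition}
\begin{proof}
By Proposition~\ref{pr:reg} and (B), Lemma~\ref{le:loc} applies to $A_k=\Pi_K\G_{h_k,T}\Pi_K$. Let $m_k$ be the resulting frequencies. Along a subsequence, $\xi_k=h_km_k$ converges in $\T^d$ to a point $\xi\in p^{-1}(K)$. Taylor's formula gives
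\[
h_k^{-2}p(\xi_k+h_kn)=h_k^{-2}p(\xi_k)+h_k^{-1}\nabla p(\xi_k)\cdot n+Q_\xi(n)+o(1).
\]
Lemma~\ref{le:limit} provides a model $\m=(\Lambda,Q_\xi,\ell)$. For $n\in\Lambda$, the sequence $h_k^{-1}\nabla p(\xi_k)\cdot n$ is bounded, so $\nabla p(\xi)\cdot n=0$.

Fix $\tau$. Let $\widetilde\G_k$ and $\widetilde\G_k^\nu$ be the matrices of $\G_{h_k,\tau}$ and $\G^\nu_{h_k,\tau}$, with indices centered at $m_k$. Apply Proposition~\ref{pr:reg} to a small compact neighborhood $K'$ of $K$. For fixed $n$ and large $k$, we have $p(\xi_k+h_kn)\in K'$. Hence there are $\varepsilon_\nu\to0$ such that, for every finite $X\subset\Z^d$,
\[
\limsup_{k\to\infty}\|\mathbf 1_X(\widetilde\G_k-\widetilde\G_k^\nu)\mathbf 1_X\|\le\varepsilon_\nu .
\]
Now $\widetilde\G^\nu_k\to\G^\nu_{\m,\tau}$ entrywise as $k\to\infty$, and $\G^\nu_{\m,\tau}\to\G_{\m,\tau}$ strongly as $\nu\to\infty$. It follows that $\widetilde\G_k\to\G_{\m,\tau}$ entrywise and that $\|\G_{\m,\tau}-\G^\nu_{\m,\tau}\|\le\varepsilon_\nu$. Thus $\m$ is regular.

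For fixed $j$, the centered vectors $g_{k,j}$ lie in a fixed finite-dimensional space. Any limit point $g_j$ is a unit vector with $(\G_{\m,T}g_j,g_j)\le2^{-j}$.
\end{proof}

The same construction lowers the rank of a model. Given $\m=(\Lambda,Q,\ell)$, choose a basis $v_1,\dots,v_r$ of $\Lambda$, and set
\[
\kappa(n)=\big(Q(n,v_1),\dots,Q(n,v_r)\big),\qquad P_M=\mathbf 1_{\{|\kappa(D)|\le M\}}.
\]

\begin{proposition}\label{pr:ind}
Let $\m=(\Lambda,Q,\ell)$ be regular and let $\tau>0$. Assume that every regular model $(\Lambda',Q,\ell')$ with $\Lambda'\subsetneq\Lambda$ is observable in time $\tau$.
\begin{enumerate}
\item There are $M$ and $C$ such that
\begin{equation}\label{eq:high}
\|f\|^2\le C(\G_{\m,\tau}f,f)+C\|P_Mf\|^2,\qquad f\in L^2_\Lambda .
\end{equation}
\item If $\m$ is not observable in time $\tau$, there are a regular model $\m'=(\Lambda,Q,\ell')$ and unit vectors $g_j\in L^2_\Lambda$ such that $(\G_{\m',\tau}g_j,g_j)\to0$.
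\end{enumerate}
\end{proposition}
\begin{proof}
Let $f_k$ be unit vectors, each with spectrum in a single coset of $\Lambda$, such that $(\G_{\m,\tau}f_k,f_k)\to0$. By regularity and (B), Lemma~\ref{le:loc} applies to the constant sequence $A_k=\G_{\m,\tau}$. Centering the indices at $m_k$ replaces $\ell$ by
\[
\ell_k=\ell+2Q(m_k,\cdot),
\]
and does not change the norms $\|\G_{\m,\sigma}-\G^\nu_{\m,\sigma}\|$ for any $\sigma>0$. Apply Lemma~\ref{le:limit} with $W=(V^\nu)_\Lambda$ and $b=(a^\nu)_\Lambda$, and pass to the limit as in the preceding proof. We obtain a regular model $\m'=(\Lambda\cap\Lambda_*,Q,\ell')$ and unit vectors $g_j$ with $(\G_{\m',\tau}g_j,g_j)\le2^{-j}$. They lie in $L^2_\Lambda$, since the spectrum of $f_k$ is contained in $m_k+\Lambda$. Our hypothesis forces $\Lambda\subset\Lambda_*$. In particular, $\kappa(m_k)$ is bounded along the subsequence.

If $\m$ is not observable, such vectors $f_k$ exist because $\G_{\m,\tau}$ is block diagonal. This proves (ii).

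If (i) fails, there are unit vectors $f_k\in L^2_\Lambda$ with $(\G_{\m,\tau}f_k,f_k)\to0$ and $\|P_kf_k\|\to0$. After subtracting $P_kf_k$ and normalizing, we may assume that $P_kf_k=0$. Then $|\kappa(m_k)|>k$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:1}}\label{S:1}
We start with the models that arise from convex energy surfaces.

\begin{proposition}\label{pr:def}
Assume that $\int a>0$. Every regular model $(\Lambda,Q,\ell)$ such that $Q$ is definite on $\operatorname{span}_\R\Lambda$ is observable in every time.
\end{proposition}
\begin{proof}
We use induction on the rank $r$ of $\Lambda$. If $r=0$, the Gramian equals $\tau\int a$. Let $r\ge1$, and suppose that the model is not observable in time $\tau$. By Proposition~\ref{pr:ind}(ii), after changing $\ell$ we may assume that $(\G_{\m,\tau}g_j,g_j)\to0$ for some unit vectors $g_j\in L^2_\Lambda$.

\textbf{Step 1.} An invisible eigenfunction. The estimate \eqref{eq:high} holds in every time $\sigma>0$. Since $Q$ is definite on the span of $\Lambda$, the projector $P_M$ has finite rank on $L^2_\Lambda$. Hence the spaces
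\[
\mathcal N_\sigma=L^2_\Lambda\cap\ker\G_{\m,\sigma}
\]
are finite-dimensional. Also, by \eqref{eq:high}, any weak limit point of $(g_j)$ is a nonzero element of $\mathcal N_\tau$.

These spaces decrease as $\sigma$ increases, so $\mathcal N_{\sigma_1}=\mathcal N_{\sigma_2}\neq\{0\}$ for some $\tau/2\le\sigma_1<\sigma_2\le\tau$. For $0\le s\le\sigma_2-\sigma_1$, the operator $e^{-isH_\m}$ maps $\mathcal N_{\sigma_2}$ into $\mathcal N_{\sigma_1}$. This finite-dimensional space is therefore invariant under the group, and it contains an eigenfunction $\varphi\neq0$ of $H_\m$. We have $a_\Lambda\varphi=0$.

\textbf{Step 2.} Unique continuation. View $\varphi$ as a function on $\T^d/\Lambda^\perp\simeq\T^r$, and lift it to $\R^r$. Multiplication by a plane wave removes the term $\ell(D)$. A linear change of variables then gives a solution of $-\Delta\psi+W\psi=0$, with $W$ real and bounded, that vanishes on a set of positive measure. Such a solution has a zero of infinite order \cite{FG}, and so vanishes identically by strong unique continuation \cite{Ar}. For $r=1$, this is uniqueness for an ordinary differential equation. We have reached a contradiction.
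\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:1}]
Let $K_1$ be a compact neighborhood of $K$ that is disjoint from $[4,4d-4]$. By Proposition~\ref{pr:grid}, Lemma~\ref{le:convex} and Proposition~\ref{pr:def}, the estimate \eqref{eq:obs} holds uniformly on $\Ran\Pi_{K_1}$ for small $h$.

Choose $\chi\in C_c^\infty(\R)$ supported in $K_1$ and equal to $1$ on $K$. Writing $\chi$ as a Fourier integral and using Duhamel's formula, we get
\[
\|\chi(h^2H_h)-\chi(-h^2\Delta_h)\|\le Ch^2\|V_h\|_{h,\infty}.
\]
Thus $\|(1-\Pi_{K_1})u_0\|_h\le Ch^2\|u_0\|_h$ for $u_0\in\Ran\mathbf 1_K(h^2H_h)$. Since $\G_{h,T}$ is uniformly bounded, this error is absorbed when $h$ is small.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Part (i) is the dual form of \eqref{eq:obs}. For (ii), put $B=a_h-h^2\Delta_h$, which is nonnegative and uniformly bounded. Let $v(t)=e^{-itH_h}u(0)$ and $P=\mathbf 1_{[-1,1]}(h^2H_h)$. For small $h$,
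\[
\|(1-P)v\|_h^2\le(Bv,v)_h+Ch^2\|v\|_h^2 .
\]
Theorem~\ref{thm:1}, applied to $Pv$, then gives $\|u(0)\|_h^2\le C\int_0^1(Bv,v)_h\dd t$.

We finish with the usual comparison of the damped and undamped flows. For $t\le1$, Duhamel's formula gives $\|u(t)-v(t)\|_h\le\int_0^1\|Bu\|_h\dd s$. Therefore
\[
\|u(0)\|_h^2\le C\int_0^1(Bu,u)_h\dd t=\frac C2\big(\|u(0)\|_h^2-\|u(1)\|_h^2\big),
\]
and iteration gives the exponential decay.
\end{proof}

\section{Proof of Theorem~\ref{thm:2}}\label{S:2}
In this section $V=0$ and the weights are continuous, so every model is regular. Let $\mathcal A$ be the set of continuous $a\ge0$ that satisfy condition (iii). Equivalently, $a_\Lambda>0$ everywhere for each flat $\Lambda$. Note that $\{0\}$ is flat, and that every sublattice of a flat lattice is flat.

\begin{lemma}\label{le:open}
If $a\in\mathcal A$, then $(a-\eta)_+\in\mathcal A$ for some $\eta>0$.
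\end{lemma}
\begin{proof}
Otherwise there are flat lattices $\Lambda_j$ and points $x_j$ such that $a_{\Lambda_j}(x_j)\le1/j$. Along a subsequence, $x_j\to x$ and $\mathbf 1_{\Lambda_j}\to\mathbf 1_\Lambda$ pointwise, for some lattice $\Lambda$. Being finitely generated, $\Lambda$ is contained in $\Lambda_j$ for large $j$, so it is flat. Approximating $a$ by trigonometric polynomials shows that $a_{\Lambda_j}\to a_\Lambda$ uniformly. Hence $a_\Lambda(x)=0$, a contradiction.
\end{proof}

\begin{proposition}\label{pr:gen}
For every $a\in\mathcal A$, every model $(\Lambda,Q_\xi,\ell)$ with $\Lambda$ orthogonal to $\nabla p(\xi)$ is observable in every time.
\end{proposition}
\begin{proof}
We use induction on the rank $r$, for all $a\in\mathcal A$ at once. The case $r=0$ is clear. Let $r\ge1$, and suppose that the statement fails in time $\tau$. By Proposition~\ref{pr:ind}(ii), after changing $\ell$ there are unit vectors $g_k\in L^2_\Lambda$ with
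\begin{equation}\label{eq:null}
\int_0^\tau\!\!\int_{\T^d}a\,|e^{-itH_\m}g_k|^2\dd x\dd t\to0 .
\end{equation}
Write $\kappa(n)=(n\cdot w_1,\dots,n\cdot w_r)$ with $w_l\in\R^d$. For $s\in\R^r$, put $sw=\sum s_lw_l$.

\textbf{Step 1.} The $g_k$ are asymptotically band-limited along the $w_l$. Let $a'=(a-\eta)_+\in\mathcal A$. By the induction hypothesis, \eqref{eq:high} holds for the weight $a'$, with some $M\ge1$ and $C$. By uniform continuity, there is $\rho>0$ such that $a'(x)\le C'a(x+sw)$ for all $x$ and all $|s|\le\rho$.

Let $\mu$ be a finite measure supported in $\{|s|\le\rho\}$, and put $\widehat\mu(\zeta)=\int e^{is\cdot\zeta}\dd\mu(s)$. Translations commute with $H_\m$. Hence the functions
\[
\widehat\mu(\kappa(D))g_k=\int g_k(\cdot+sw)\dd\mu(s)
\]
satisfy \eqref{eq:null} with $a'$ in place of $a$. Now \eqref{eq:high} gives
\begin{equation}\label{eq:mu}
\limsup_{k\to\infty}\|\widehat\mu(\kappa(D))g_k\|\le C^{1/2}\sup_{|\zeta|\le M}|\widehat\mu(\zeta)|,
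\end{equation}
where $C$ does not depend on $\mu$.

Let $\phi$ be a smooth even probability density supported in the unit ball of $\R^r$. There are $c_1,C_1>0$ such that
\[
c_1\min(|\zeta|^2,1)\le1-\widehat\phi(\zeta)\le C_1|\zeta|^2 .
\]
For each integer $j\ge1$, the function $\widehat\mu(\zeta)=(1-\widehat\phi(\rho\zeta/j))^j$ comes from a measure supported in $\{|s|\le\rho\}$. Put $M'=(2C_1/c_1)^{1/2}M$. For $j\ge\rho M'$, we have
\[
\inf_{|\zeta|\ge M'}\widehat\mu\ \ge\ \big(c_1\rho^2M'^2/j^2\big)^j\ \ge\ 2^j\sup_{|\zeta|\le M}\widehat\mu .
\]
By \eqref{eq:mu}, $\limsup_k\|(1-P_{M'})g_k\|\le C^{1/2}2^{-j}$. Letting $j\to\infty$, we obtain $(1-P_{M'})g_k\to0$.

\textbf{Step 2.} Band-limited functions are observed. We claim that
\begin{equation}\label{eq:LS}
\|g\|^2\le C\int_{\T^d}a|g|^2\dd x,\qquad g\in P_{M'}L^2_\Lambda .
\end{equation}
The lattice $\Lambda_0=\{n\in\Lambda:\kappa(n)=0\}$ is flat, so $a_{\Lambda_0}>0$. The subgroup $\{sw:s\in\R^r\}+\Lambda^\perp$ of $\T^d$ has annihilator $\Lambda_0$, and is therefore dense in $\Lambda_0^\perp$. Thus, for every $x$, the function $s\mapsto a_\Lambda(x+sw)$ is not identically zero. By compactness, there are $L,c>0$ such that
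\[
\int_{|s|\le L}a_\Lambda(x+sw)\dd s\ge c\qquad\text{for all }x\in\T^d .
\]
For some $c'>0$, the set $\{s:a_\Lambda(x+sw)\ge c'\}$ then has measure at least $c'$ in every ball of radius $L$, for every $x$.

The Logvinenko--Sereda theorem \cite{Kov} states that the $L^2(\R^r)$ norm of a function with Fourier transform in a fixed ball is controlled by its $L^2$ norm on such a set. The constant depends only on $r$, $L$, $c'$ and the radius of the ball. Let $g\in P_{M'}L^2_\Lambda$ be a trigonometric polynomial, and fix a band-limited $\psi\in L^2(\R^r)$ of norm one. Applied to $\psi(s)g(x+sw)$, the theorem gives
\[
\int|\psi(s)g(x+sw)|^2\dd s\le C\int a_\Lambda(x+sw)|\psi(s)g(x+sw)|^2\dd s .
\]
Integration in $x$ and a density argument prove \eqref{eq:LS}.

Finally, apply \eqref{eq:LS} to $e^{-itH_\m}P_{M'}g_k$ and integrate over $(0,\tau)$. By Step 1 and \eqref{eq:null}, we get $\|g_k\|\to0$, a contradiction.
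\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:2}]
Propositions~\ref{pr:grid} and~\ref{pr:gen}, with $K=[0,4d]$, show that (iii) implies (i). Clearly (i) implies (ii).

Assume (ii), and let $\Lambda$ be flat, with associated point $\xi$. By Dirichlet's approximation theorem, there are $N_k\to\infty$ and $m_k\in\Z^d$ such that $h_km_k-\xi=o(h_k)$. Taylor's formula gives
\[
h_k^{-2}\big(p(h_km_k+h_kn)-p(h_km_k)\big)\to0,\qquad n\in\Lambda .
\]
Take $u_0=e^{im_k\cdot x}g$ in \eqref{eq:obs}, where $g\in L^2_\Lambda$ is a trigonometric polynomial. In the limit we obtain $\|g\|^2\le CT\int a_\Lambda|g|^2$. Hence $a_\Lambda\ge(CT)^{-1}$, which proves (iii).

It remains to list the flat lattices when $d=2$. Let $v\ne0$ belong to one of them, say with $v_1\neq0$. Put $\gamma=v_2^2/v_1^2$ and $c_j=\cos\xi_j$. Flatness gives $c_1=-\gamma c_2$ and $1-c_1^2=\gamma(1-c_2^2)$. It follows that $(1-\gamma)(1+\gamma c_2^2)=0$, so $v_2=\pm v_1$. Conversely, $\Z(1,\pm1)$ is flat, with $\xi=(\pi/2,\mp\pi/2)$. The translates of the annihilators of these two lattices are the diagonals.
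\end{proof}

\appendix
\section{Proof of Lemma~\ref{le:Lq}}\label{App}
For $d\ge3$, we use the following version of the Bourgain--Demeter inequality \cite{BD}, in which the constant does not depend on $\delta$. Only one exponent $q>2$ is needed.

\begin{theorem}[\cite{LD}]\label{thm:dec}
Let $\mathcal S\subset\R^{d+1}$ be the graph, over a compact convex set, of a smooth function with positive definite Hessian. There are $q>2$ and $C$ such that, for $0<\delta<1$ and every Schwartz function $F$ with Fourier support in the $\delta$-neighborhood of $\mathcal S$,
\[
\|F\|_{L^q}\le C\Big(\sum_\theta\|F_\theta\|_{L^q}^2\Big)^{1/2}.
\]
Here $\theta$ runs over the parts of that neighborhood lying above the cubes of a grid of side $\delta^{1/2}$, and $\widehat{F_\theta}=\mathbf 1_\theta\widehat F$.
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{le:Lq}]
\textbf{Step 1.} Convexification. We treat the part of $K$ below $4$. The other part is identical after translating $\xi$ by $(\pi,\dots,\pi)$. Choose $E\in(0,4)$ with $\max K<E$, and let
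\[
\mathcal D=\{\xi\in[-\pi,\pi]^d:p(\xi)\le E\}.
\]
This compact set lies in the open cube and is star-shaped. Its boundary is smooth and, by Lemma~\ref{le:convex}, positively curved. Hence $\mathcal D$ is convex.

Let $\Phi=e^{Ap}$. Its Hessian in the direction $v$ is
\[
A\Phi\big(2Q_\xi(v)+A(\nabla p(\xi)\cdot v)^2\big).
\]
By Lemma~\ref{le:convex} and compactness, it is positive definite on $\mathcal D$ when $A$ is large. Represent each $n\in S_j$ by the integer point with $hn\in\mathcal D$. There are numbers $\Phi_j$ such that
\begin{equation}\label{eq:level}
|\Phi(hn)-\Phi_j|\le C_0h^2,\qquad n\in S_j .
\end{equation}
We now view $f$ as a trigonometric polynomial on $\T^d$, with frequencies in a cube of side $N$. The Marcinkiewicz--Zygmund inequality gives $\|f\|_{h,q}\le C\|f\|_{L^q}$, while $\|f\|_h=\|f\|_{L^2}$. It therefore suffices to prove that $\|f\|_{L^q}\le C\|f\|_{L^2}$.

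\textbf{Step 2.} The case $d=2$. Suppose that $n=\sum\theta_ln_l$ is a convex combination, with $n$ and all the $n_l$ in $S_j$. Uniform convexity gives
\[
\Phi(hn)\le\sum\theta_l\Phi(hn_l)-ch^2\sum\theta_l|n_l-n|^2 .
\]
By \eqref{eq:level}, $\min_l|n_l-n|^2\le2C_0/c$. Split $S_j$ into residue classes modulo a fixed integer $L$ with $L^2>2C_0/c$. Within one class, no point is in the convex hull of the others.

In such a planar set, a vector $m\neq0$ is a difference in at most two ways. Indeed, three segments $[n_l,n_l+m]$ would lie on three distinct parallel lines. If the middle line contains $n_2$, then $n_2=z+sm$ for some $z\in[n_1,n_3]$ and $s\in\R$. For $s\ge0$, the point $n_2$ is in the convex hull of $n_1$, $n_3$ and $n_2+m$. For $s<0$, the point $n_2+m$ is in the convex hull of $n_2$, $n_1+m$ and $n_3+m$. Both are impossible.

As in \cite{Zy}, Plancherel's identity for $|f|^2$ now gives $\|f\|_{L^4}^4\le3\|f\|_{L^2}^4$ when the spectrum of $f$ lies in one class. Summing over the $L^2$ classes proves the lemma with $q=4$.

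\textbf{Step 3.} The case $d\ge3$. Let $\psi$ be a Schwartz function on $\R^{d+1}$, with $\widehat\psi$ supported in the unit ball and $|\psi|\ge1$ on the unit ball. Put
\[
F(y,s)=\psi(h^2y,h^2s)\,e^{i\Phi_js}f(hy).
\]
Then $\widehat F$ is supported in the balls of radius $h^2$ centered at the points $(hn,\Phi_j)$, $n\in S_j$. By \eqref{eq:level}, these balls lie within $\delta=(C_0+1)h^2$ of the graph of $\Phi$.

Each $\theta$ meets $O(1)$ of the balls, and each ball meets $O(1)$ of the sets $\theta$. The Hausdorff--Young inequality therefore gives
\[
\sum_\theta\|F_\theta\|^2_{L^q}\le Ch^{-4(d+1)/q}\|f\|_{L^2}^2 .
\]
On the other hand, $f(hy)$ has period $2\pi/h\ll h^{-2}$ in each variable, so
\[
\|F\|_{L^q}\ge ch^{-2(d+1)/q}\|f\|_{L^q}.
\]
Theorem~\ref{thm:dec} completes the proof.
\end{proof}

\end{document}
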